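\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bz}{\mathbf{z}}
\let\eps\varepsilon

\title{Asymptotically optimal chain covers and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N(n,r)$ be the least number of chains in the Boolean lattice $2^{[n]}$ such that every $r$-element chain is contained in one of them. The largest multinomial coefficient $M(n,r)=\max\binom{n}{a_0,\dots,a_r}$ is a lower bound, and the best known upper bound was larger by a factor of order $\log n$. We prove that $N(n,r)=(1+o(1))M(n,r)$ for every fixed $r$. This confirms a conjecture of Nagy and Patk\'os, which was open for all $r\geq 2$. In fact, we find one list of maximal chains that is nearly optimal for all choices of ranks simultaneously.

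Our proof builds on the random cutting of levels introduced by Sudakov, Tomon and Wagner. To cover the random pieces, we prove a covering lemma for hypergraphs with large edges.

As an application, we show that the edges of the comparability graph of $2^{[n]}$ can be covered by $(\frac{3\sqrt3}{2\pi}+o(1))3^n/n$ cliques, which is asymptotically best possible.
\end{abstract}

\maketitle

\section{Introduction}

We write $2^{[n]}$ for the \emph{Boolean lattice}, that is, for the subsets of $[n]=\{1,\dots,n\}$ under inclusion. An \emph{$r$-chain} consists of $r$ sets $F_1\subsetneq\dots\subsetneq F_r$ in $2^{[n]}$, and a chain is \emph{maximal} if it has $n+1$ members.

The theorems of Sperner~\cite{Sp} and Dilworth~\cite{Di} show that $\binom{n}{\lfloor n/2\rfloor}$ chains are necessary and sufficient to cover the elements of $2^{[n]}$. Nagy and Patk\'os~\cite{NP} asked how many are needed if we wish to cover all comparable pairs, or more generally all $r$-chains. Let $N(n,r)$ denote the size of the smallest collection of chains such that every $r$-chain is contained in one of them.

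There is a natural lower bound. The \emph{gap vector} of an $r$-chain is
$$a=(|F_1|,\,|F_2\setminus F_1|,\dots,|F_r\setminus F_{r-1}|,\,n-|F_r|).$$
There are $\binom na=\frac{n!}{a_0!\cdots a_r!}$ chains with gap vector $a$, and no two of them lie in a common chain. Hence $N(n,r)\geq M(n,r)$, where $M(n,r)$ is the maximum of $\binom na$ over all gap vectors. Equality can fail: $N(5,2)=31$ while $M(5,2)=30$, see~\cite{NP}. However, it was conjectured to hold asymptotically.

\begin{conjecture}[Nagy and Patk\'os~\cite{NP}]\label{conj}
For every fixed $r\geq1$, we have $N(n,r)=(1+o(1))M(n,r)$.
\end{conjecture}

By rounding a fractional cover with the Lov\'asz--Stein theorem~\cite{Lo,St}, Nagy and Patk\'os proved that
$$N(n,r)\leq\left(\frac r2+o(1)\right)\log n\cdot M(n,r).$$
As far as we know, this was the best upper bound, so even the order of magnitude of $N(n,r)$ was unknown for every $r\geq2$. Our main result confirms Conjecture~\ref{conj}.

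\begin{theorem}\label{thm:main}
Let $r$ be a fixed positive integer and let $c=\frac1{24r^2}$. Then
$$N(n,r)=\left(1+O\big((\log n)^{-c}\big)\right)M(n,r).$$
\end{theorem}

The value of $c$ only reflects our choice of parameters. We deduce Theorem~\ref{thm:main} from a stronger statement. List the chains in a symmetric chain decomposition of $2^{[n]}$ (see~\cite{BTK}) from the longest to the shortest. Then, for every $l$, the first $\binom nl$ of them cover all $l$-element sets. We show that $r$-chains admit an approximate version of such a list.

\begin{theorem}\label{thm:list}
Let $r$ be a fixed positive integer and let $c=\frac1{24r^2}$. There is a sequence $C_1,C_2,\dots$ of maximal chains in $2^{[n]}$ such that, for every gap vector $a$, each $r$-chain with gap vector $a$ is contained in some $C_i$ with
$$i\leq\binom na+O\big((\log n)^{-c}\big)M(n,r).$$
\end{theorem}

The case $r=2$ has a graph theoretic meaning. Let $B_n$ be the comparability graph of $2^{[n]}$. The \emph{edge clique cover number} of a graph is the least number of cliques that together contain all of its edges.

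\begin{corollary}\label{cor:clique}
The edge clique cover number of $B_n$ is $\left(\frac{3\sqrt3}{2\pi}+o(1)\right)\frac{3^n}{n}$.
\end{corollary}

Our starting point is the work of Sudakov, Tomon and Wagner~\cite{STW} on uniform chain decompositions. They cut the levels of $2^{[n]}$ into random pieces. They then show that a union of equally large pieces from distinct levels can be covered by about as many chains as one piece has elements. In their applications, they split the ground set into $d$ parts and multiply decompositions of the parts to obtain grids. We use both of these ideas. However, they cover the pieces by bounding antichains with containers and then applying Dilworth's theorem, which says nothing about covering $r$-chains. We replace this step with a general lemma on covering a random set by the edges of a hypergraph.

Section~\ref{sect:proof} contains the proofs of Theorems~\ref{thm:list} and~\ref{thm:main}. In Section~\ref{sect:appl}, we derive Corollary~\ref{cor:clique} and a result on faces of the permutohedron. We close with some open questions in Section~\ref{sect:remarks}.

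\section{Covering by maximal chains}\label{sect:proof}

\subsection{Preliminaries}
From now on $r$ is fixed, and the constants hidden in $O(\cdot)$ depend only on $r$.

A \emph{word} on a finite set $X$ is a function $f:X\to\{0,\dots,r\}$, and we call the elements of $X$ \emph{letters}. The word $f$ encodes the sets $F_1\subseteq\dots\subseteq F_r$, where $F_j=\{x:f(x)<j\}$, and every $r$-chain arises in this way. The \emph{gaps} of $f$ are the sets $f^{-1}(0),\dots,f^{-1}(r)$, and their sizes form its gap vector. Maximal chains correspond to orderings of $X$. An ordering \emph{covers} $f$ if $F_1,\dots,F_r$ are initial segments of it, or equivalently, if $f$ is non-decreasing along it. We will cover all words, including those with empty gaps. Write $M_n=M(n,r)$. For $n>r$, this is the maximum of $\binom na$ over the gap vectors of all words on $[n]$.

Let $|X|=n$. The \emph{profile} $s(f)\in\mathbb R^r$ of a word $f$ and its normalized version $\bar s(f)$ are given by
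$$s_j(f)=|F_j|-\frac{jn}{r+1}\qquad\text{and}\qquad \bar s(f)=\sqrt{\frac{r+1}{n}}\,s(f).$$
Profiles add up when we combine words on disjoint sets. For $s\in\mathbb R^r$, put $s_0=s_{r+1}=0$ and
$$\|s\|^2=\sum_{j=0}^r(s_{j+1}-s_j)^2,\qquad\gamma(s)=e^{-\|s\|^2/2}.$$
The norm $\|\cdot\|$ comes from an inner product, and it satisfies $|s_j|\leq\sqrt r\|s\|$ and $\|s\|=O(\max_j|s_j|)$. The function $\gamma$ is $1$-Lipschitz with respect to this norm. For a word $f$, we write $\gamma(f)=\gamma(\bar s(f))$. We need the following standard estimates, whose proofs are in the Appendix.

\begin{claim}\label{claim:est}
Let $f$ be a word on $[n]$ with gap vector $a$.
\begin{enumerate}
\item $M_n=(1+O(1/n))(r+1)^{n+(r+1)/2}(2\pi n)^{-r/2}$.
\item $\binom na=(\gamma(f)+O(n^{-1/3}))M_n$. If $\|s(f)\|\leq n^{0.55}$, then also $\binom na=(1+O(n^{-1/3}))\gamma(f)M_n$.
\item If $f$ is uniformly random, then $\E\|\bar s(f)\|^2=r$.
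\item If $f$ is uniformly random, $r+1$ divides $n$, and $0\leq j<j'\leq r$, then $s_{j'}(f)-s_j(f)$ lies in any given residue class modulo $L$ with probability at most $1/L+O(n^{-1/2})$.
\end{enumerate}
\end{claim}

It is convenient to describe lists of orderings as follows. An \emph{$\eps$-system} on $[n]$ is a collection $(\cP_\theta)_{\theta\in[0,1]}$ of sets of orderings of $[n]$ such that $\cP_\theta\subseteq\cP_{\theta'}$ for $\theta\leq\theta'$, and $|\cP_\theta|\leq(\theta+\eps)M_n$ for every $\theta$. It \emph{serves} a word $f$ if some member of $\cP_{\gamma(f)}$ covers $f$. Our goal is an $\eps$-system, with $\eps$ small, that serves every word.

\subsection{Overview of the proof}
Most words have a profile of norm $O(\sqrt n)$, and an ordering covers $\Theta(n^{r/2})$ such words. So we face a hypergraph covering problem with edges of polynomial size, in which the ratio of the degree to the maximum codegree is only of order $n$. The nibble theorems of~\cite{FR,PS,ABKV} allow edges of size at most logarithmic in this ratio.

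Think of a word covered by an ordering as being obtained by making $r$ cuts in it. We split $[n]$ into $d$ parts, order each part, and interleave these orderings in blocks of $k$ letters. For most positions of the cuts, the $r$ blocks they fall into come from $r$ different parts. Inside one part, we therefore only have to care about words in which at most one cut is not at the end of a block. There are only $d^{O(r)}k$ of these per ordering, and this is few enough for our covering lemma.

When the cuts move, the number of words with the relevant profile grows in some parts and shrinks in others. We only control the product of these numbers. To deal with this, we cut the words of each profile into random pieces, all of roughly the same size. We show that a union of pieces with distinct profiles can be almost covered by about as many orderings as one piece has words. Then it is enough to count products of pieces.

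This serves almost all words. To serve the rest, we keep a small proportion of the letters in reserve and apply a simple grid decomposition to them.

\subsection{Setting up}\label{sect:setup}
Until the end of Section~\ref{sect:merge}, $d$ is an integer that is sufficiently large in terms of $r$, and $k\geq\exp(d^{11r})$ is an integer. Set
$$m=d^{10}k^2,\qquad b=(r+1)m,\qquad n=db,\qquad\Delta=dk,\qquad w=2rd^5,\qquad Q=2^{d^3}.$$
Note that $\sqrt m=d^4\Delta$ and $w\Delta=2rd\sqrt m$. Split $[n]$ into parts $X_1,\dots,X_d$ of size $b$, and identify each of them with a fixed $b$-element set $X$. Words on $X$ have integer profiles. Let $\nu(s)$ be the number of words on $X$ with profile $s\in\Z^r$. By Claim~\ref{claim:est}, (2),
\begin{equation}\label{eq:nu}
\nu(s)=(1+O(d^{-3}))\,\gamma(s/\sqrt m)\,M_b\qquad\text{whenever }\|s\|=O(d\sqrt m).
\end{equation}

A \emph{base} is an element of $\cB=\{z\in\Z^r:\|z\|\leq3d\sqrt m\}$. A \emph{shift} is an integer vector $p\in[-w\Delta,w\Delta)^r$ with at most one coordinate not divisible by $k$. The \emph{weight} $\omega(p)$ of a shift is $1$ if all coordinates are divisible by $k$, and $1/k$ otherwise. The interval $[-w\Delta,w\Delta)$ contains $H=4rd^6$ multiples of $k$, so the total weight of all shifts is at most $W=(r+1)H^r$. For $u\in\cU=\{-w,\dots,w-1\}^r$, we refer to $\Delta u+[0,\Delta)^r$ as the \emph{box} $u$. Every shift lies in exactly one box.

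For $z\in\cB$ and $u\in\cU$, define
$$q(z,u)=\left\lceil Q\,\gamma\!\left(\frac{z+\Delta u}{\sqrt m}\right)\right\rceil.$$
The argument of $\gamma$ has norm $O(d)$, so
\begin{equation}\label{eq:q}
d^3\leq q(z,u)\leq Q\qquad\text{and}\qquad q(z,u)=(1+O(d^{-3}))\,Q\,\gamma\!\left(\frac{z+\Delta u}{\sqrt m}\right).
\end{equation}
If $p$ is a shift in the box $u$, then replacing $\Delta u$ with $p$ moves this argument by $O(d^{-4})$. This changes $\gamma$ by a factor of $1+O(d^{-3})$. Hence, by (\ref{eq:nu}) and (\ref{eq:q}),
\begin{equation}\label{eq:piece}
\frac{\nu(z+p)}{q(z,u)-1}=(1+O(d^{-3}))\frac{M_b}Q\leq t,\qquad\text{where}\quad t=\left\lfloor(1+d^{-2})\frac{M_b}Q\right\rfloor.
\end{equation}

Fix a base $z$. Let $V(z)$ be the set of words $g$ on $X$ for which $s(g)-z$ is a shift. Such a word inherits the weight and the box of this shift, and $\omega(A)$ denotes the total weight of a set $A\subseteq V(z)$. A \emph{coloring} of $V(z)$ gives each word in the box $u$ a color in $[q(z,u)]$. The words with a given profile and a given color form a \emph{piece}. By (\ref{eq:piece}), the pieces of a uniformly random coloring all have expected size close to $t$.

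A \emph{pattern} for $z$ is a function $\tau$ that selects a color $\tau(u)\in[q(z,u)]$ for every $u\in\cU$. Given a coloring, let $R(z,\tau)$ be the set of words in $V(z)$ whose color is the one that $\tau$ selects for their box. Thus $R(z,\tau)$ is a union of pieces, one for each shift.

\subsection{Random sets}
In this section, we prove the covering lemma, which makes no assumption on the size of the edges. The idea is that a union of $t$ random edges can trivially be covered by $t$ edges. We turn this union gradually into a set with independent elements, and show that it does not become much harder to cover. This is an interpolation in the style of Bayati, Gamarnik and Tetali~\cite{BGT}. Each step is controlled by comparing a planted and an unplanted random set. The second moment computation for this is standard, see for example the proof of the spread lemma by Mossel, Niles-Weed, Sun and Zadik~\cite{MNSZ}.

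\begin{claim}\label{claim:plant}
Let $V$ be a finite set and $0<\sigma<1$. Let $S$ contain each element of $V$ independently with probability $\sigma$, and let $Y,Y'$ be independent copies of a random subset of $V$, also independent of $S$. Then for every $\xi:2^V\to[0,1]$,
$$|\E\xi(S\cup Y)-\E\xi(S)|\leq\left(\E\sigma^{-|Y\cap Y'|}-1\right)^{1/2}.$$
\end{claim}

\begin{proof}
For $A\subseteq V$, we have $\Prob(S\cup Y=A)=\Lambda(A)\Prob(S=A)$, where $\Lambda(A)=\E[\sigma^{-|Y|}\mathbf 1_{Y\subseteq A}]$. Here $\E\Lambda(S)=1$ and
$$\E\Lambda(S)^2=\E\sigma^{-|Y|-|Y'|+|Y\cup Y'|}=\E\sigma^{-|Y\cap Y'|}.$$
The left hand side of the claim equals $|\E[(\Lambda(S)-1)\xi(S)]|$, so we are done by the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lemma:cover}
Let $V$ be a finite set with non-negative weights $\omega$. Let $E$ be a random member of a family $\mathcal E\subseteq2^V$, and put $\rho(v)=\Prob(v\in E)$. Let $0<\sigma<1$ and $\eta\geq0$. Suppose that, whenever $\rho(v)>0$, two independent copies $E,E'$ of $E$, both conditioned to contain $v$, satisfy
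\begin{equation}\label{eq:second}
\E\sigma^{1-|E\cap E'|}\leq1+\eta^2.
\end{equation}
Let $t$ be a positive integer. For $A\subseteq V$, let $\Phi(A)$ be the minimum of $\omega(A\setminus(E_1\cup\dots\cup E_t))$ over all $E_1,\dots,E_t\in\mathcal E$. If $R$ contains each $v\in V$ independently with probability at most $1-e^{-t\rho(v)}$, then
$$\E\Phi(R)\leq\sigma\,\omega(V)+(\eta t+\sqrt t)\,\E\omega(E).$$
\end{lemma}

\begin{proof}
Write $D_v(A)=\Phi(A\cup\{v\})-\Phi(A)$, and note that $0\leq D_v(A)\leq\omega(v)$. For $x,y\geq0$, let $G=G_{x,y}$ be the union of the following three independent random sets:
\begin{itemize}
\item a set $S$ containing each vertex independently with probability $\sigma$;
\item the union of $Z$ independent copies of $E$, where $Z$ is Poisson with mean $x$;
\item the set of vertices $v$ with $Z_v\geq1$, where the $Z_v$ are independent and Poisson with mean $y\rho(v)$.
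\end{itemize}
Put $\psi(x,y)=\E\Phi(G_{x,y})$. For a bounded function $\xi$ and a Poisson variable $Z$, the derivative of $\E\xi(Z)$ with respect to the mean of $Z$ is $\E[\xi(Z+1)-\xi(Z)]$. Therefore,
$$\frac{\partial\psi}{\partial x}=\E[\Phi(G\cup E)-\Phi(G)]\qquad\text{and}\qquad\frac{\partial\psi}{\partial y}=\sum_v\rho(v)\,\E D_v(G),$$
where $E$ is independent of $G$.

Fix a linear order on $V$, and let $E_{<v}$ be the set of elements of $E$ that precede $v$. Adding the elements of $E$ to $G$ one by one, we get
$$\frac{\partial\psi}{\partial x}=\sum_{v:\rho(v)>0}\rho(v)\,\E[D_v(G\cup E_{<v})\mid v\in E].$$
Let $Y$ have the distribution of $E_{<v}$ conditioned on $v\in E$. If $E$ and $E'$ both contain $v$, then $|E_{<v}\cap E'_{<v}|\leq|E\cap E'|-1$. So (\ref{eq:second}) gives $\E\sigma^{-|Y\cap Y'|}\leq1+\eta^2$. Conditioning on the last two sets in the definition of $G$ and applying Claim~\ref{claim:plant}, we obtain
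$$\E[D_v(G\cup E_{<v})\mid v\in E]\geq\E D_v(G)-\eta\,\omega(v).$$
Hence $\frac{\partial\psi}{\partial x}-\frac{\partial\psi}{\partial y}\geq-\eta\,\E\omega(E)$. Integrating along the segment from $(0,t)$ to $(t,0)$ yields
$$\psi(0,t)\leq\psi(t,0)+\eta t\,\E\omega(E).$$

The set $G_{0,t}$ stochastically dominates $R$ and $\Phi$ is monotone, so $\E\Phi(R)\leq\psi(0,t)$. To cover $G_{t,0}$, we can use the first $\min\{t,Z\}$ of the $Z$ copies of $E$. This shows that
$$\psi(t,0)\leq\E\omega(S)+\E|Z-t|\cdot\E\omega(E)\leq\sigma\,\omega(V)+\sqrt t\,\E\omega(E),$$
which completes the proof.
\end{proof}

\subsection{Pieces}
We now apply Lemma~\ref{lemma:cover} to the sets $R(z,\tau)$. Given two orderings of an $a$-element set, call $l\in[a-1]$ a \emph{meeting point} if their first $l$ letters form the same set. The next claim is a form of the classical fact that almost all permutations are indecomposable.

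\begin{claim}\label{claim:meet}
Let $Y$ be the number of meeting points of two independent uniformly random orderings of an $a$-element set. If $1\leq\lambda\leq a/22$, then $\E\lambda^Y\leq1+22\lambda/a$.
\end{claim}

\begin{proof}
For $0\leq i<a$, we have $\E\binom Yi=T_i(a)/a!$, where $T_i(a)$ is the sum of $c_0!\cdots c_i!$ over all positive integers $c_0,\dots,c_i$ with sum $a$. We show by induction on $i$ that $T_i(a)\leq4^i(a-i)!$. This is clear for $i=0$. For $i\geq1$, put $N=a-i$. Then
$$T_i(a)=\sum_{c=1}^Nc!\,T_{i-1}(a-c)\leq4^{i-1}(N+1)!\sum_{c=1}^N\binom{N+1}{c}^{-1}\leq4^iN!,$$
as the last sum is at most $4/(N+1)$. Since $a!/(a-i)!=i!\binom ai\geq(a/e)^i$, we get $\E\binom Yi\leq(11/a)^i$. Therefore,
$$\E\lambda^Y=\sum_{i\geq0}(\lambda-1)^i\,\E\binom Yi\leq\sum_{i\geq0}\left(\frac{11\lambda}{a}\right)^i\leq1+\frac{22\lambda}{a}.\qedhere$$
\end{proof}

\begin{lemma}\label{lemma:pieces}
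For every base $z$, there are a coloring of $V(z)$ and a set $L(z)\subseteq V(z)$ such that
\begin{enumerate}
\item $\omega(L(z))\leq e^{-d^2}M_b$;
\item for every pattern $\tau$, there is a set $\Pi(z,\tau)$ of at most $t$ orderings of $X$ that covers every word in $R(z,\tau)\setminus L(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be the set of words in $V=V(z)$ that are covered by a uniformly random ordering of $X$. Then $E$ contains exactly one word for every shift, and $\rho(g)=1/\nu(s(g))$. Hence $\omega(E)\leq W$ and $\omega(V)\leq WM_b$. We show that (\ref{eq:second}) holds with
$$\sigma=\eta=\exp(-d^{5r+4}).$$

Fix $g\in V$. An ordering conditioned to cover $g$ consists of independent uniformly random orderings of the $r+1$ gaps of $g$, and each gap has size at least $m/2\geq k^2$. Take two independent such orderings, and let $E,E'$ be the corresponding sets. The $r$ positions $jm+s_j(g)$ are meeting points. Let $Y$ be the number of all other meeting points. Then $Y$ is a sum of $r+1$ independent variables of the type considered in Claim~\ref{claim:meet}.

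The sets $E$ and $E'$ contain the same word of shift $p$ if and only if $jm+z_j+p_j$ is a meeting point for every $j\in[r]$. These $r$ positions are increasing in $j$. So if $Y=0$, then $E\cap E'=\{g\}$. In general, such a shift $p$ is determined by an index $j$, a meeting point giving $p_j$, and $r-1$ multiples of $k$ giving the other coordinates. Hence $|E\cap E'|\leq r(Y+r)H^{r-1}$. In either case,
$$|E\cap E'|-1\leq AY,\qquad\text{where}\quad A=r(r+1)H^{r-1}=O(d^{6r-6}).$$
We have $\sigma^{-A}=\exp(O(d^{11r-2}))\leq k$. Thus, by Claim~\ref{claim:meet},
$$\E\sigma^{1-|E\cap E'|}\leq\E k^{Y}\leq(1+22/k)^{r+1}\leq1+\eta^2,$$
where the last step uses $k\geq\exp(d^{11r})$. This proves (\ref{eq:second}).

Now color the words of $V$ independently and uniformly at random, and fix a pattern $\tau$. The set $R(z,\tau)$ contains each word $g$ in the box $u$ independently with probability $1/q$, where $q=q(z,u)$. By (\ref{eq:piece}), we have $t\rho(g)\geq1/(q-1)\geq-\log(1-1/q)$, that is, $1/q\leq1-e^{-t\rho(g)}$. Also, $t\leq M_b$ and $\sqrt t\leq\sigma M_b$. So Lemma~\ref{lemma:cover} gives
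$$\E\Phi(R(z,\tau))\leq3\sigma WM_b.$$
The number of patterns is at most $Q^{|\cU|}=\exp(O(d^{5r+3}))$. Hence there is a coloring with
$$\sum_\tau\Phi(R(z,\tau))\leq\exp(O(d^{5r+3}))\,\sigma M_b\leq e^{-d^2}M_b.$$
Fix this coloring. For each $\tau$, let $\Pi(z,\tau)$ be a set of at most $t$ orderings attaining $\Phi(R(z,\tau))$. Let $L(z)$ be the union, over all $\tau$, of the sets of words in $R(z,\tau)$ not covered by $\Pi(z,\tau)$.
\end{proof}

From now on, we fix the colorings and the sets $L(z)$ and $\Pi(z,\tau)$ given by this lemma.

\subsection{Merging}\label{sect:merge}
In this section, we combine orderings of the $d$ parts and prove the following.

\begin{lemma}\label{lemma:almost}
Let $d$ be sufficiently large, let $k\geq\exp(d^{11r})$, and let $n=(r+1)d^{11}k^2$. Then there is an $O(1/d)$-system on $[n]$ that serves all but an $O(1/d)$ proportion of the words.
\end{lemma}

Every integer $y$ can be written uniquely as
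$$y=dkh+k(\iota-1)+x,\qquad\text{where } h=h(y)\in\Z,\quad\iota=\iota(y)\in[d],\quad0\leq x<k.$$
For $i\in[d]$, define
$$y^{(i)}=\begin{cases}kh+k&\text{if }i<\iota,\\kh+x&\text{if }i=\iota,\\kh&\text{if }i>\iota.\end{cases}$$
Then $\sum_iy^{(i)}=y$, and both $y^{(i)}$ and $y/d$ lie in $[kh,kh+k]$. For a vector $y\in\Z^r$, we define $y^{(i)}$ coordinatewise.

A \emph{base vector} is a tuple $\bz=(z^1,\dots,z^d)\in\cB^d$ with $z^1+\dots+z^d=0$. Given $\bz$ and orderings $\pi_i$ of $X_i$ for $i\in[d]$, we define their \emph{merge} as follows. For $j\in[r]$, the $j$-th \emph{zone} of $\pi_i$ consists of the letters in the positions $jm+z^i_j+l$, where $-w\Delta<l\leq w\Delta$. The zones of $\pi_i$ are disjoint, and we divide each of them into $H$ consecutive blocks of $k$ letters. The merge begins with the letters that precede the first zones of $\pi_1,\dots,\pi_d$. Next come the first blocks of the first zones of $\pi_1,\dots,\pi_d$, in this order, then their second blocks, and so on. Then come the letters between the first and second zones, then the second zones interleaved in the same way, and so forth. The letters of $X_i$ always keep the order they have in $\pi_i$.

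For a word $f$ on $[n]$, let $f_i$ denote its restriction to $X_i$.

\begin{claim}\label{claim:merge}
Let $f$ have profile $y$, where $|y_j|<dw\Delta$ for every $j$. Suppose that, for every $i\in[d]$, we have $s(f_i)=z^i+y^{(i)}$ and $\pi_i$ covers $f_i$. Then the merge of $\pi_1,\dots,\pi_d$ covers $f$.
\end{claim}

\begin{proof}
As $\sum_iz^i_j=0$, exactly $jdm-dw\Delta$ letters precede the $j$-th zones in the merge. So its initial segment of length $jdm+y_j$ ends inside these zones. By the definition of $y^{(i)}$, this segment consists of the first $jm+z^i_j+y_j^{(i)}$ letters of $\pi_i$ for every $i$. These are exactly the letters $x\in X_i$ with $f(x)<j$, so the segment is $F_j$.
\end{proof}

Say that a word $f$ on $[n]$ with profile $y$ is \emph{good} if
\begin{itemize}
\item[(a)] $\|s(f_i)\|\leq d\sqrt m$ for every $i\in[d]$;
\item[(b)] $\iota(y_1),\dots,\iota(y_r)$ are distinct;
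\item[(c)] $h(y_j)\not\equiv-1\pmod d$ for every $j\in[r]$.
\end{itemize}

\begin{claim}\label{claim:good}
All but an $O(1/d)$ proportion of the words are good. If $f$ is good and has profile $y$, then $|y_j|<dw\Delta$ for every $j$, and
\begin{enumerate}
\item $y^{(1)},\dots,y^{(d)}$ are shifts, and they lie in one box, which also contains $y/d$;
\item the vectors $z^i=s(f_i)-y^{(i)}$ form a base vector.
\end{enumerate}
\end{claim}

\begin{proof}
Let $f$ be uniformly random. By Claim~\ref{claim:est}, (3) and Markov's inequality, (a) fails with probability at most $d\cdot r/d^2$. If $\iota(y_j)=\iota(y_{j'})$, then $y_{j'}-y_j$ lies in one of fewer than $2k$ fixed residue classes modulo $dk$. If $h(y_j)\equiv-1\pmod d$, then $y_j$ lies in one of $dk$ fixed residue classes modulo $d^2k$. By Claim~\ref{claim:est}, (4) and $\sqrt n\geq d^5k$, each of these events has probability $O(1/d)$.

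Now let $f$ be good. As $y=\sum_is(f_i)$, property (a) gives $\|y/d\|\leq d\sqrt m$. Hence $|y_j|<dw\Delta$ and $|y_j^{(i)}|\leq\sqrt r\,d\sqrt m+k<w\Delta$. By (b), at most one coordinate of $y^{(i)}$ is not divisible by $k$, so $y^{(i)}$ is a shift. By (c), the interval $[kh(y_j),kh(y_j)+k]$ is contained in $[\Delta u_j,\Delta u_j+\Delta)$, where $u_j=\lfloor h(y_j)/d\rfloor$. This proves (1). Finally, $\sum_iz^i=0$ and $\|z^i\|\leq\|s(f_i)\|+\|y/d\|+O(k)\leq3d\sqrt m$, which proves (2).
\end{proof}

In the notation of Claim~\ref{claim:good}, a good word satisfies $f_i\in V(z^i)$ for every $i$. Call it \emph{lost} if $f_i\in L(z^i)$ for some $i$.

\begin{claim}\label{claim:lost}
The number of lost words is at most $(r+1)^n/d$.
\end{claim}

\begin{proof}
Fix $i\in[d]$ and a base vector $\bz$. The map $y\mapsto y^{(i)}$ on the integers takes every value at most $dk$ times, and it takes each value not divisible by $k$ exactly once. So, for a shift $p$, there are at most $(dk)^r\omega(p)$ vectors $y\in\Z^r$ with $y^{(i)}=p$. Once $f_i$ and $y$ are chosen, the profiles of the other $d-1$ restrictions of $f$ are determined, and there are at most $M_b$ choices for each of these restrictions. Hence at most $(dk)^r\omega(L(z^i))M_b^{d-1}$ good words have base vector $\bz$ and satisfy $f_i\in L(z^i)$.

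There are at most $|\cB|^{d-1}$ base vectors. So, by Lemma~\ref{lemma:pieces}, the number of lost words is at most
$$d\,e^{-d^2}\cdot(dk)^rM_b\cdot(|\cB|M_b)^{d-1}.$$
Here $M_b=O((r+1)^bm^{-r/2})$, and both $(dk)^r$ and $|\cB|$ are $O(d^rm^{r/2})$. Thus the bound is at most $e^{-d^2+O(d\log d)}(r+1)^n\leq(r+1)^n/d$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:almost}]
For a base vector $\bz$ and $u\in\cU$, let
$$J(\bz,u)=\prod_{i=1}^dq(z^i,u)\qquad\text{and}\qquad\gamma_u=\gamma\big(\sqrt{d/m}\,\Delta u\big).$$
Since $\sum_iz^i=0$, we have $\sum_i\|z^i+\Delta u\|^2=\sum_i\|z^i\|^2+d\|\Delta u\|^2$. Together with (\ref{eq:nu}), (\ref{eq:q}) and the definition of $t$, this gives
\begin{equation}\label{eq:J}
J(\bz,u)\,t^d\leq(1+O(1/d))\,\gamma_u\prod_{i=1}^d\nu(z^i).
\end{equation}

Fix $\bz$. For every $u$, list the $J(\bz,u)$ elements of $\prod_i[q(z^i,u)]$ in some order. For each positive integer $l$, define patterns $\tau_1^l,\dots,\tau_d^l$ for $z^1,\dots,z^d$ as follows. The tuple $(\tau_1^l(u),\dots,\tau_d^l(u))$ is the $l$-th element of the list for $u$ if $l\leq J(\bz,u)$, and it is $(1,\dots,1)$ otherwise. Let $\mathcal M(\bz,l)$ be the set of merges of all tuples $(\pi_1,\dots,\pi_d)$ with $\pi_i\in\Pi(z^i,\tau_i^l)$ for every $i$. Then $|\mathcal M(\bz,l)|\leq t^d$.

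For $\theta\in[0,1]$, let $\cP_\theta$ be the union of the sets $\mathcal M(\bz,l)$ over all pairs $(\bz,l)$ such that $l\leq J(\bz,u)$ for some $u\in\cU$ with $\gamma_u\leq\theta+1/d$. These sets increase with $\theta$, and by (\ref{eq:J}),
$$|\cP_\theta|\leq(1+O(1/d))(\theta+1/d)\sum_{\bz}\prod_{i=1}^d\nu(z^i).$$
The last sum counts distinct words on $[n]$ with profile $0$, so it is at most $M_n$. Hence $(\cP_\theta)$ is an $O(1/d)$-system.

By Claims~\ref{claim:good} and~\ref{claim:lost}, it remains to show that every good word $f$ that is not lost is served. Let $y$ be its profile, and let $\bz$ and $u$ be the base vector and the box given by Claim~\ref{claim:good}. The color of $f_i$ in $V(z^i)$ belongs to $[q(z^i,u)]$. So there is $l\leq J(\bz,u)$ such that this color equals $\tau_i^l(u)$ for every $i$. Then $f_i\in R(z^i,\tau_i^l)\setminus L(z^i)$, and thus some $\pi_i\in\Pi(z^i,\tau_i^l)$ covers $f_i$. By Claim~\ref{claim:merge}, a member of $\mathcal M(\bz,l)$ covers $f$. Finally, $\bar s(f)=\sqrt{d/m}\cdot y/d$ and $y/d$ lies in the box $u$, so
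$$|\gamma(f)-\gamma_u|=O(\sqrt{d/m}\,\Delta)=O(d^{-7/2})\leq1/d.$$
Therefore, $\mathcal M(\bz,l)\subseteq\cP_{\gamma(f)}$.
\end{proof}

\subsection{Leftovers}
The words missed by Lemma~\ref{lemma:almost} are far too many to be covered one at a time. We will cover them in groups with the help of the next lemma. Its proof takes a product of chain decompositions, as in~\cite{EK,STW}.

\begin{lemma}\label{lemma:grid}
Let $Y\subseteq[n]$ with $|Y|\geq r$, and let $f$ be a word on $[n]\setminus Y$. Then the words on $[n]$ that extend $f$ can be covered by $O((r+1)^{|Y|}|Y|^{-r/2})$ orderings.
\end{lemma}

\begin{proof}
Split $Y$ into sets $Y_1,\dots,Y_r$ whose sizes differ by at most one. We partition the words on $Y_j$ into \emph{strings} as follows. Fix the set $Z_j\subseteq Y_j$ on which the word takes values in $\{j-1,j\}$, and fix its values on $Y_j\setminus Z_j$. Such a word is determined by the subset of $Z_j$ on which it equals $j-1$. Partition $2^{Z_j}$ into $\binom{|Z_j|}{\lfloor|Z_j|/2\rfloor}\leq2^{|Z_j|}(|Z_j|+1)^{-1/2}$ chains, and let each chain form a string.

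The number of strings is at most $(r+1)^{|Y_j|}\,\E(Z+1)^{-1/2}$, where $Z$ is binomial with parameters $|Y_j|$ and $\frac2{r+1}$. As $\E(Z+1)^{-1}\leq\frac{r+1}{2(|Y_j|+1)}$, this is $O((r+1)^{|Y_j|}|Y|^{-1/2})$ by Jensen's inequality.

Choosing one string for each $j$ gives a grid of extensions of $f$, and these $O((r+1)^{|Y|}|Y|^{-r/2})$ grids partition the set of all extensions. We show that a single ordering covers each grid. Every letter outside $Z_1\cup\dots\cup Z_r$ has the same value in all words of the grid. Let $V_j$ be the set of those with value $j$. Order $Z_j$ so that the members of the chosen chain are initial segments. Then every word of the grid is non-decreasing along the ordering $V_0,Z_1,V_1,Z_2,\dots,Z_r,V_r$.
\end{proof}

Note that the case $Y=[n]$ already gives $N(n,r)=O(M(n,r))$.

\subsection{The proof of Theorems~\ref{thm:main} and~\ref{thm:list}}
Now let $n$ be an arbitrary large integer, and set
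$$d=\lfloor(\log n)^{1/(12r)}\rfloor\qquad\text{and}\qquad\delta=d^{-1/r}.$$
Let $k$ be the largest integer such that $n_1=(r+1)d^{11}k^2\leq(1-\delta)n$. Then $k=n^{1/2-o(1)}\geq\exp(d^{11r})$, and $n_0=n-n_1$ satisfies $\delta n\leq n_0\leq2\delta n$. Put $Y=[n]\setminus[n_1]$. We write words on $[n]$ as pairs $(f,g)$, where $f$ is a word on $[n_1]$ and $g$ is a word on $Y$.

Let $(\cP_\theta)$ be the system on $[n_1]$ given by Lemma~\ref{lemma:almost}, and set $\cP_\theta=\cP_1$ for $\theta>1$. Put $\mu=n_1/(r+1)$. Let $\mathcal L$ be the set of words $f$ on $[n_1]$ that are not served, or that satisfy $|s_j(f)|>\mu/4$ for some $j$. By Claim~\ref{claim:est}, (3), the second condition holds for an $O(1/n)$ proportion of the words, so $|\mathcal L|=O((r+1)^{n_1}/d)$. Apply Lemma~\ref{lemma:grid} to each $f\in\mathcal L$. We get a set $\mathcal Q$ of orderings of $[n]$ that covers all words $(f,g)$ with $f\in\mathcal L$, and
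$$|\mathcal Q|=O\left(\frac{(r+1)^n}{d\,(\delta n)^{r/2}}\right)=O(d^{-1/2})M_n=O(\sqrt\delta)M_n.$$

Given an ordering $\pi$ of $[n_1]$ and a word $g$ on $Y$, let $\pi*g$ be the ordering of $[n]$ obtained by inserting the letters of $g^{-1}(j)$ right after position $\lfloor(j+\frac12)\mu\rfloor$ of $\pi$, for $j=0,\dots,r$. Suppose that $f\notin\mathcal L$ and $\pi$ covers $f$. Then the $j$-th insertion is preceded by all letters with $f(x)<j$ and followed by all letters with $f(x)>j$. Hence $\pi*g$ covers $(f,g)$.

Let $\beta(g)=\sqrt{n_0/n}\,\|\bar s(g)\|$, and for $\theta\in[0,1]$ define
$$\cP^*_\theta=\mathcal Q\cup\bigcup_g\{\pi*g:\pi\in\cP_{\theta+\beta(g)}\}.$$
By Claim~\ref{claim:est}, (3), the average of $\beta(g)$ over all $g$ is $O(\sqrt\delta)$. By Claim~\ref{claim:est}, (1), we have $(r+1)^{n_0}M_{n_1}=(1+O(\delta))M_n$. Therefore,
$$|\cP_\theta^*|\leq|\mathcal Q|+\sum_g\big(\theta+\beta(g)+O(1/d)\big)M_{n_1}\leq(\theta+O(\sqrt\delta))M_n,$$
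so $(\cP^*_\theta)$ is an $O(\sqrt\delta)$-system.

We show that it serves every word $(f,g)$. This is clear if $f\in\mathcal L$. Otherwise, some $\pi\in\cP_{\gamma(f)}$ covers $f$, and then $\pi*g$ covers $(f,g)$. Since $\bar s((f,g))=\sqrt{n_1/n}\,\bar s(f)+\sqrt{n_0/n}\,\bar s(g)$ and $\gamma$ is $1$-Lipschitz, we have
$$\gamma(f)\leq\gamma\big(\sqrt{n_1/n}\,\bar s(f)\big)\leq\gamma((f,g))+\beta(g).$$
Hence $\pi*g\in\cP^*_{\gamma((f,g))}$, as required.

The sets $\cP_\theta^*$ are nested, so we can list the members of $\cP^*_1$ in such a way that every $\cP_\theta^*$ is an initial segment. Let $C_1,C_2,\dots$ be the corresponding maximal chains. By Claim~\ref{claim:est}, (2), an $r$-chain with gap vector $a$ is contained in some $C_i$ with $i\leq\binom na+O(\sqrt\delta)M_n$. As $\sqrt\delta=O((\log n)^{-1/(24r^2)})$, this proves Theorem~\ref{thm:list}. Theorem~\ref{thm:main} follows, since $\binom na\leq M(n,r)\leq N(n,r)$ for every $a$.\hfill$\Box$

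\section{Applications}\label{sect:appl}

\subsection{Clique covers--Proof of Corollary~\ref{cor:clique}}
The cliques of $B_n$ are the chains of $2^{[n]}$, and its edges are the $2$-chains. So its edge clique cover number is $N(n,2)$. By Theorem~\ref{thm:main} and Claim~\ref{claim:est}, (1), this equals $(1+o(1))3^{n+3/2}/(2\pi n)$.\hfill$\Box$

\subsection{Faces of the permutohedron}
The \emph{permutohedron} is the convex hull of the $n!$ vectors obtained by permuting the coordinates of $(1,\dots,n)$. Its vertices correspond to the orderings of $[n]$. Its faces of codimension $r$ correspond to the words with no empty gap, and a vertex lies on a face exactly when the ordering covers the word, see~\cite{Zi}. Call the gap vector of the word the \emph{type} of the face. Theorem~\ref{thm:list} gives an approximate min-max relation for these faces, in the spirit of Dilworth's theorem.

\begin{corollary}
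Let $r$ be fixed, and let $\mathcal A$ be a non-empty set of types of faces of codimension $r$. Let $\mathcal F$ be the family of all faces with type in $\mathcal A$. Then the largest number of pairwise disjoint members of $\mathcal F$ and the least number of vertices meeting every member of $\mathcal F$ are both equal to $\max_{a\in\mathcal A}\binom na+o(M(n,r))$.
\end{corollary}

\begin{proof}
The $\binom na$ faces of type $a$ are pairwise disjoint, so the first number is at least $\max_{a\in\mathcal A}\binom na$. It is clearly at most the second number. The second number is at most $\max_{a\in\mathcal A}\binom na+o(M(n,r))$ by Theorem~\ref{thm:list}.
\end{proof}

\section{Concluding remarks}\label{sect:remarks}

Our method does not come close to an exact result. The computations in~\cite{NP} show that $N(n,2)=M(n,2)$ for $6\leq n\leq9$, which suggests the following question.

\begin{question}
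Is it true that $N(n,r)=M(n,r)$ whenever $n$ is sufficiently large in terms of $r$?
\end{question}

It would already be interesting to replace the error term in Theorem~\ref{thm:main} with a negative power of $n$. The bottleneck in our proof is Lemma~\ref{lemma:pieces}. There, one meeting point can produce $d^{O(r)}$ common words, which forces $d$ to be polylogarithmic in $n$.

One can also let $r$ grow with $n$. Some restriction is needed, as the results of~\cite{NP} give $N(n,n-3)=(\frac43+o(1))M(n,n-3)$. We do not know whether $N(n,r)=(1+o(1))M(n,r)$ holds for all $r=o(n)$.

Finally, Lemma~\ref{lemma:cover} may be useful elsewhere. In a regular uniform hypergraph with bounded edge size and small codegrees, condition (\ref{eq:second}) holds for every fixed $\sigma$ with $\eta=o(1)$. Applying the lemma to the classes of a random partition of the vertices then recovers the covering theorem of Frankl, R\"odl and Pippenger~\cite{FR,PS}, without a nibble.

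\appendix
\section{The proof of Claim~\ref{claim:est}}

Put $\mu=n/(r+1)$ and $a_j=\mu+\xi_j$. Then $\sum_j\xi_j=0$ and $\sum_j\xi_j^2=\|s\|^2$, where $s=s(f)$.

(1) and (2): If $\|s\|\leq n^{0.55}$, then
$$(a_j+\tfrac12)\log a_j=(a_j+\tfrac12)\log\mu+\xi_j+\frac{\xi_j^2}{2\mu}+O\left(\frac{|\xi_j|}{n}+\frac{|\xi_j|^3}{n^2}\right).$$
So Stirling's formula gives
$$\binom na=\frac{(r+1)^{n+(r+1)/2}}{(2\pi n)^{r/2}}\exp\left(-\frac{\|s\|^2}{2\mu}+O\left(\frac{1+\|s\|}{n}+\frac{\|s\|^3}{n^2}\right)\right).$$
The maximum of $\binom na$ is attained when the $a_j$ differ by at most one, in which case $\|s\|=O(1)$. This proves (1), and then (2) follows for $\|s\|\leq n^{0.55}$. If $\|s\|>n^{0.55}$, then $\gamma(f)\leq e^{-n^{0.1}}$. In this case some $|\xi_j|$ exceeds $n^{0.55}/\sqrt{r+1}$, so $\binom na\leq2(r+1)^ne^{-2n^{0.1}/(r+1)}$ by Hoeffding's inequality. Thus both $\gamma(f)$ and $\binom na/M_n$ are $O(n^{-1/3})$.

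(3): Each $a_j$ is binomial with variance $\mu r/(r+1)$, so $\E\|s\|^2=\mu r$.

(4): Up to an integer translation, $s_{j'}(f)-s_j(f)$ is binomial with parameters $n$ and $\frac{j'-j}{r+1}\in(0,1)$. Its distribution is unimodal, and every value has probability $O(n^{-1/2})$. At most two members of the residue class are at distance less than $L$ from a fixed mode. The probability of any other member $x$ is at most the average probability of the $L$ consecutive integers that start at $x$ and run towards the mode. These intervals are disjoint, so such members contribute at most $1/L$ in total.\hfill$\Box$

\end{document}
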